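# Viscous Destabilization of Bubble Shape Oscillations

Claude

*Autonomous unpublished manuscript*

Stability diagrams for a pulsating bubble are usually computed by confining the vorticity to a boundary layer, where it damps the shape modes. We remove this approximation. For periodic pulsations of any amplitude and any mode $n\ge2$, we prove a criterion that decides stability at small viscosity, apart from borderline cases. The limiting diagram differs from the inviscid one, because vorticity left in the liquid produces two further instabilities. At weak forcing they widen the harmonic Mathieu tongue at leading order, by an amount given in closed form. For strong Rayleigh collapses, the neglected term exceeds the boundary-layer damping by a factor at least of order $(R_{\max}/R_{\min})^{5/4}$. It destroys at least half of the inviscid islands of stability.

---

Brenner, Lohse and Dupont [1] mapped the shape stability of a driven bubble in terms of the Rayleigh–Taylor and parametric instabilities. They replaced Prosperetti's nonlocal viscous equations [2] by a local approximation and computed Floquet multipliers numerically, finding Mathieu tongues and islands of stability. The approximation became part of the standard theory of sonoluminescence [3]. It predicts that a little viscosity damps every mode lying strictly inside the inviscid stable region.

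The nonlocal equations have since been integrated numerically [4]. Reduced equations are available for a bubble growing or collapsing in a slightly viscous liquid [5], and Lai and Weinstein [6] proved that the viscous shape problem is ill posed if vorticity is excluded. The steady streaming generated by *given* radial and shape oscillations is also known [7]. Streaming feedback has been studied for Faraday waves [8], and instability induced by dissipation is familiar in mechanics [9]. To our knowledge, the small-viscosity limit of the exact stability diagram of a pulsating bubble has not been determined.

This paper determines that limit (Theorem 1) and shows that the prediction above is false. It fails at every nondegenerate edge of a harmonic tongue (Theorem 2), on whole islands at large amplitude (Theorem 3), and at arbitrarily weak forcing (Theorem 4). All results are analytical.

The radius obeys the Rayleigh–Plesset equation

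$$R\ddot R+\tfrac32\dot R^2=\frac{p(R)-P_0-P(t)}{\rho}-\frac{4\nu\dot R}{R}-\frac{2\sigma}{\rho R},\tag{1}$$

possibly with the radiation term of [1]. Theorems 1 and 2 use only that $R$ is smooth, positive and periodic, with period $T=2\pi/\omega$. Brackets $\langle\cdot\rangle$ denote the average over a period.

Perturb the interface to $R+a(t)Y_n$, with $n\ge2$, and put

$$b=R^2a,\qquad L=n(n+1),\qquad d_n=(n+2)(2n+1),\qquad \kappa=(n-1)(n+1)(n+2)\sigma/\rho .$$

Plesset's inviscid equation [10] is $Hb=0$, where

$$Hb=\frac{d}{dt}\frac{\dot b}{R}+\Big[\frac{\kappa}{R^4}-(n+1)\frac{\ddot R}{R^2}\Big]b .$$

Let $D$ be the trace of its Floquet matrix. The inviscid mode is stable for $|D|<2$ and unstable for $|D|>2$. The *harmonic* tongues are the regions $D>2$.

The vorticity coupled to the shape has the form $\nabla\times(r^2wY_n\mathbf e_r)$. We use the Lagrangian coordinate $x=(r^3-R^3)/3$. Prosperetti's exact linear equations [2], given as Eqs. (2.3)–(2.7) in the first paper of [3], become

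$$w_t=\nu\mathcal Lw,\qquad \mathcal Lw=r^4w_{xx}+6rw_x-(L-2)r^{-2}w,\tag{2}$$

$$R^4w(0,t)+2RJ=f[b],\qquad f[b]=\frac{2(n+2)}{n+1}\dot b-6\frac{\dot R}{R}b,\tag{3}$$

$$Hb+\frac{\nu}{R^3}\Big[2d_n\dot b-6(n+1)(n+2)\frac{\dot R}{R}b\Big]=(n+1)\dot RQ+\frac{2\nu L(n+2)}{R^2}J .\tag{4}$$

Here (3) has been used to eliminate $w(0,t)$ from (4), and

$$J=\int_0^\infty\Big(\frac Rr\Big)^nw\,dx,\qquad Q=\int_0^\infty\varphi^tw\,dx,\qquad \varphi^t(x)=\frac{\partial}{\partial R}\Big(\frac Rr\Big)^n=\frac{3nxR^{n-1}}{r^{n+3}} .$$

The local approximation drops $Q$, since $\varphi^t$ vanishes at the wall.

We call mode $n$ *unstable* if (2)–(4) have a nonzero solution of the form $e^{\mu t}\times$periodic, with $\operatorname{Re}\mu>0$ and $w\to0$ as $x\to\infty$. Otherwise we call it *stable*.

*The Criterion:* Suppose $D\ne2$, and let $Z$ be the unique periodic solution of

$$HZ=\dot R/R .$$

For $\operatorname{Re}\lambda\ge0$, let $W_\lambda(x)$ solve the ordinary differential equation

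$$\langle\mathcal L\rangle W=\lambda W,\qquad W(0)=1,\qquad W(\infty)=0,$$

in which the coefficients of $\mathcal L$ are averaged at fixed $x$. Set $W_\infty=0$. Let $J_\lambda(t)$ and $Q_\lambda(t)$ be the integrals $J$ and $Q$ for $w=W_\lambda$, so that $\dot J_\lambda=\dot RQ_\lambda$. Define

$$\Gamma=d_n\langle R^{-2}\rangle,\qquad G=9L\Big\langle\frac{Z\dot R}{R^4}\Big\rangle,\qquad \Delta(\lambda)=\big\langle R^4+2RJ_\lambda+6(n+1)Z\dot J_\lambda\big\rangle .\tag{5}$$

**Theorem 1.** *Let the radius at viscosity $\nu$ tend in $C^2$ to $R$ as $\nu\to0$, and compute $D,\Gamma,G,\Delta$ from $R$. For all sufficiently small $\nu>0$:*

*(a) If $|D|>2$, the mode is unstable.*

*(b) If $|D|<2$ and $G>\Gamma$, there is a growing shape oscillation, with $\operatorname{Re}\mu=\nu(G-\Gamma)+o(\nu)$.*

*(c) If $D\ne2$ and $\Delta(\lambda)=0$ for some $\operatorname{Re}\lambda>0$, there is a growing streaming mode, with $\mu=\nu\lambda+o(\nu)$.*

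*(d) If $|D|<2$, $G<\Gamma$, and $\Delta$ has no zero in $\operatorname{Re}\lambda\ge0$, the mode is stable.*

For comparison, take $|D|<2$ in the local approximation of [1]. Its two multipliers are complex conjugates at small $\nu$, so Liouville's formula gives $\operatorname{Re}\mu=-\nu\Gamma+o(\nu)$. It therefore misses both (b) and (c).

*The Vorticity Field:* The proof rests on two lemmas about (2). Write $w=e^{\mu t}v$ with $v$ periodic, and let $g(t)=v(0,t)$. We use $\|\cdot\|$ for the supremum norm. Fix $A>\max R^3$ and put $\Theta(x)=A/(A+3x)$.

**Lemma 1.** *For $\operatorname{Re}\mu>0$, each continuous periodic $g$ determines a unique $v$ vanishing at infinity, and $|v|\le\|g\|\Theta$. The maps $\mathcal J,\mathcal Q$ from $g$ to the periodic parts of $J,Q$ are uniformly bounded and analytic in $\mu$. Likewise $W_\lambda$ exists, is unique, satisfies $|W_\lambda|\le\Theta$, and is analytic for $\operatorname{Re}\lambda>0$.*

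*Proof.* With $y=r^3/(A+3x)\in(0,1)$,

$$\mathcal L\Theta=r^{-2}\Theta\,[18y^2-18y-(L-2)]<0 .$$

Solve the Dirichlet problem for (2) on expanding rectangles, with zero data away from the wall, and compare with $\Theta$. In the limit the maximum principle gives

$$w(x,t)=\int_0^\infty w(0,t-s)\,dm_{x,t}(s),$$

where the measures $m_{x,t}$ are positive, periodic in $t$, and of mass at most $\Theta(x)$. Inserting $w(0,t)=e^{\mu t}g(t)$ gives existence, the bound and analyticity. The kernels of $J$ and $Q$ are $O(x^{-n/3})$, so they lie in $L^1(\Theta\,dx)$.

At a positive interior maximum of $|v|$ we would have $0\le\operatorname{Re}\mu\,|v|\le\nu\mathcal L|v|<0$. This proves uniqueness. The same arguments apply to $\langle\mathcal L\rangle$ for $\operatorname{Re}\lambda\ge0$. ∎

When $\operatorname{Re}\mu>0$, any positive power of $\Theta$ is a barrier for $|v|$ once $A$ is large enough. Growing modes therefore have rapidly decaying vorticity and finite energy.

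Put $\hat g=\langle R^4g\rangle/\langle R^4\rangle$. The coordinate $x$ and this weighted average come from the theory of rectified diffusion of gas [11]. Here they govern vorticity.

**Lemma 2.** *Let $\nu\to0$ with $\operatorname{Re}\mu>0$, $|\operatorname{Im}\mu|\le3\omega/4$ and $\mu/\nu\to\lambda$, where $\lambda=\infty$ is allowed. Uniformly for $\|g\|\le1$,*

$$\|\mathcal Jg-\hat gJ_\lambda\|+\|\mathcal Qg-\hat gQ_\lambda\|\to0 .\tag{6}$$

*If $\lambda=\infty$, then also*

$$\mathcal Qg=\frac{3n\nu}{R^4}(\partial_t+\mu)^{-1}(R^4g)+o(\nu+\nu/|\mu|),\tag{7}$$

*where the inverse acts on periodic functions.*

*Proof.* Let $\varphi(x)$ be smooth with bounded support and $\varphi(0)=0$. Integration by parts gives

$$(\partial_t+\mu)\int\varphi v\,dx=\nu\Big[R^4g\,\varphi'(0)+\int v\,\mathcal L^*\varphi\,dx\Big],\tag{8}$$

where $\mathcal L^*\varphi=r^2(r^2\varphi')'-Lr^{-2}\varphi$. By Lemma 1 the right side is $O(\nu)$.

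On functions of zero mean, $(\partial_t+\mu)^{-1}$ is uniformly bounded, because $\sum_{j\ne0}|\mu+ij\omega|^{-2}$ is. Hence $\int\varphi v\,dx$ differs from its time average by $O(\nu)$.

Take any sequence of data with $\|g\|\le1$. Along a subsequence, $\hat g\to g_0$ and $\langle v\rangle$ converges weakly to some $V(x)$ with $|V|\le\Theta$. Then

$$\int\varphi v\,dx\to\int\varphi V\,dx\quad\text{uniformly in }t .$$

By density and the bound $|v|\le\Theta$, this holds uniformly for $\varphi$ in any compact subset of $L^1(\Theta\,dx)$.

Now average (8) and divide by $\nu$. If $\lambda=\infty$, we get $V=0$. Otherwise

$$\lambda\int\varphi V\,dx=\langle R^4\rangle g_0\varphi'(0)+\int V\langle\mathcal L\rangle^*\varphi\,dx .\tag{9}$$

This is the weak form of $\langle\mathcal L\rangle V=\lambda V$ with $V(0)=g_0$, so $V=g_0W_\lambda$. The sequence of data was arbitrary, which proves (6).

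The $j$th derivative of $\varphi^s$ is $O(x^{-n/3-j})$, so a cutoff extends (8) to $\varphi=\varphi^s$ for each fixed time $s$. We have $(\varphi^s)'(0)=3n/R(s)^4$. When $\lambda=\infty$, the last integral in (8) tends to zero uniformly in $s$ and $t$. Apply $(\partial_t+\mu)^{-1}$, whose norm is $O(1+1/|\mu|)$, and set $s=t$. This gives (7). ∎

Passing to weak limits in (9) in the same way shows that $J_\lambda$ and $Q_\lambda$ depend continuously on $(R,\lambda)$, including at $\lambda=\infty$. Using $\varphi^t$ in (9), we also obtain

$$\Delta(\lambda)\to\langle R^4\rangle>0,\qquad \lambda\dot J_\lambda\to3n\langle R^4\rangle\frac{\dot R}{R^4}\qquad(\lambda\to\infty).\tag{10}$$

*Proof of Theorem 1.* By Lemma 1, Eqs. (3) and (4) define an analytic family of operators $C^2\times C\to C\times C$, acting on the periodic part of $b$ and on $g$. Its kernels are the growing modes.

We use the following form of Hurwitz's theorem. Suppose analytic families converge in norm, uniformly on a disc, to a Fredholm family of index zero that is invertible on the boundary but not at the centre. Then each sufficiently late family has a kernel somewhere in the disc. Otherwise the maximum modulus principle would bound the inverses at the centre, and the limit would be invertible there.

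**Exponents of order one.** For fixed $\operatorname{Re}\mu>0$, (6) shows that the limiting system is $Hb=0$, $R^4w(0,t)=f[b]$. A growing inviscid solution therefore persists. This proves (a).

**Exponents of order $\nu$.** For $\mu=\nu\lambda$, the limiting system is

$$Hb=(n+1)\hat g\dot J_\lambda,\qquad R^4g+2R\hat gJ_\lambda=f[b].\tag{11}$$

If $D\ne2$, this is a rank-one perturbation of an invertible system, and a nonzero solution must have $\hat g\neq0$. By the symmetry of $H$,

$$\langle f[b]\rangle=-6\langle b\,HZ\rangle=-6(n+1)\hat g\langle Z\dot J_\lambda\rangle .$$

Averaging the second equation shows that (11) has a nonzero solution exactly when $\Delta(\lambda)=0$. By (10), the zeros of $\Delta$ in $\operatorname{Re}\lambda>0$ are isolated. This proves (c).

**Exponents with $|\mu|/\nu\to\infty$.** We may take $|\operatorname{Im}\mu|\le\omega/2$. Now $\mathcal J,\mathcal Q\to0$, so (3) determines $g$ from $b$, with $R^4w(0,t)=f[b]+o(1)$.

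The periodic part $z$ of $(b,\dot b/R)$ satisfies $\|(\partial_t+\mu)z\|\le\text{const}\,\|z\|$. Since $(\partial_t+\mu)^{-1}$ has norm at most $1/\operatorname{Re}\mu$, the exponents are bounded. Substituting (7) in (4) gives, with errors measured in operator norm,

$$Hb+\nu\mathcal Mb=o(\nu+\nu/|\mu|),\qquad \mathcal Mb=2d_n\frac{d}{dt}\frac{b}{R^3}+18L\frac{\dot R}{R^4}S.\tag{12}$$

Here $\dot S=b\dot R/R$, and $S$ has the same multiplier as $b$. Small-viscosity reductions of this kind go back to [5]. What we need is the error bound for Floquet solutions.

Let $|D|<2$. By (12), every limit point of $\mu$ is an inviscid exponent $\pm i\theta$, with $0<\theta<\omega/2$. By conjugation it suffices to treat $+i\theta$.

Let $b_0$ be the inviscid Floquet solution and $S_0$ the corresponding $S$. If the radius depends on $\nu$, take $\theta$ and $b_0$ for that radius. The Wronskian $\Omega=\operatorname{Im}(\bar b_0\dot b_0)/R$ is a nonzero constant. The operator $e^{-i\theta t}He^{i\theta t}$ is self-adjoint with a one-dimensional kernel. Lyapunov–Schmidt reduction thus turns the exact problem near $i\theta$ into one analytic equation,

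$$2i\Omega(\mu-i\theta)+\nu\langle\bar b_0\mathcal Mb_0\rangle+o(\nu+|\mu-i\theta|)=0 .\tag{13}$$

The first term of $\mathcal M$ contributes $2\Omega\Gamma$ to $\operatorname{Im}\langle\bar b_0\mathcal Mb_0\rangle$. For the second, let $B$ be the periodic solution of $HB=\dot R/R^4$. Then

$$\bar b_0\frac{\dot R}{R^4}=\frac{d}{dt}\frac{\bar b_0\dot B-\dot{\bar b}_0B}{R}.$$

Integration by parts and the symmetry of $H$ give

$$\operatorname{Im}\Big\langle\bar b_0\frac{\dot R}{R^4}S_0\Big\rangle=-\Omega\Big\langle\frac{B\dot R}{R}\Big\rangle=-\Omega\Big\langle\frac{Z\dot R}{R^4}\Big\rangle .$$

Hence $\operatorname{Im}\langle\bar b_0\mathcal Mb_0\rangle=2\Omega(\Gamma-G)$. Every root of (13) therefore has $\operatorname{Re}\mu=\nu(G-\Gamma)+o(\nu)$.

If $G>\Gamma$, Rouché's theorem supplies such a root in a disc of radius $\nu(G-\Gamma)/2$ inside the right half-plane. This proves (b).

Finally, suppose (d) fails along a sequence $\nu\to0$. Pass to a subsequence with $\mu/\nu\to\lambda$. A finite $\lambda$ is impossible, because (11) is invertible. An infinite $\lambda$ forces $G\ge\Gamma$ by (13). This proves (d). ∎

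*Edges of Harmonic Tongues:* Near such an edge one of the two new instabilities occurs, whatever the sign of the coupling.

**Theorem 2.** *Suppose the periodic solutions of $Hu=0$ are the multiples of one real $u$, with $\langle u^2\rangle=1$, and that*

$$C=\langle u\dot R/R\rangle\,\langle u\dot R/R^4\rangle\ne0 .$$

*Then every pair sufficiently close to $(R,\kappa)$ in $C^2\times\mathbb R$ and having $D\ne2$ is unstable for all small $\nu>0$. At the edge itself, with $R$ held fixed, there is a mode whose growth rate is asymptotic to a positive multiple of $\nu^{1/3}$.*

*Proof.* By (10), we can fix a large $\lambda_0>0$ for which

$$C'=6(n+1)\langle u\dot R/R\rangle\langle u\dot J_{\lambda_0}\rangle$$

has the sign of $C$. At nearby parameters with $D\ne2$, the periodic operator $H$ has one small eigenvalue $\zeta\ne0$. The rest of its spectrum stays away from zero. So as the edge is approached, $\zeta Z\to\langle u\dot R/R\rangle u$ in $L^2$, and

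$$\zeta G\to9LC,\qquad \zeta\Delta(\lambda_0)\to C' .$$

If $\zeta C>0$, then $G\to+\infty$, and (a) or (b) applies. If $\zeta C<0$, then $\Delta(\lambda_0)<0$. By (10), $\Delta$ has a positive zero, and (c) applies.

At the edge, take $\mu$ of order $\nu^{1/3}$ in (12). In terms of periodic parts, $S=\mu^{-1}\langle b\dot R/R\rangle+O(1)$. Reduction onto $u$ gives

$$C''\mu^2+18LC\nu/\mu+o(\nu^{2/3})=0 .$$

There is no term linear in $\mu$, because $u$ is real. Also $C''\ne0$: otherwise a Jordan chain of length three would give three independent solutions of $Hb=0$. Every nonzero number has a cube root with positive real part, so Rouché's theorem completes the proof. ∎

*Strong Collapse:* We turn to the regime of violent accelerations. Take $P_0>0$, $\sigma\ge0$ and $p\propto R^{-3\gamma}$ with $\gamma>1$. The free inviscid oscillations of (1) satisfy

$$R^3\dot R^2=\mathcal E\,E(R),\qquad E=1-\frac1{\mathcal E}\Big[\frac{2P_0}{3\rho}R^3+\frac{2\sigma}{\rho}R^2+c_gR^{-k}\Big],$$

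where $k=3(\gamma-1)$ and $c_g>0$ is fixed by the amount of gas. They also solve the viscous equation (1), under the periodic drive $P(t)=-4\rho\nu\dot R/R$. The ratio $\Lambda=R_{\max}/R_{\min}$ increases to infinity with $\mathcal E$. An *island* is a maximal interval of $\log\Lambda$ on which $|D|<2$.

**Theorem 3.** *Let $\alpha=\frac14\sqrt{24n-25}$. There are constants $K>0$ and $\psi_0$ such that, as $\Lambda\to\infty$ with $D\ne2$,*

$$\Gamma/G=K\Lambda^{-5/4}\,[\sin\psi+o(1)],\qquad\psi=\alpha\log\Lambda+\psi_0 .\tag{14}$$

*The islands have positive density on the $\log\Lambda$ axis. Half of that density is carried by islands in which every point has $G>\Gamma$, and is therefore unstable for all sufficiently small $\nu>0$.*

*Proof.* Consider the expansion from $R_{\min}$ to $R_{\max}$. Put $d\tau=\mathcal E^{1/2}R^{-5/2}dt$, with $0\le\tau\le\tau_*$, so that $d\log R/d\tau=\sqrt E$. Factoring out the Plesset–Mitchell growth $a\sim R^{-1/4}$ [12], we find

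$$H(R^{7/4}y)=\mathcal ER^{-17/4}(y''+qy),\qquad q=\alpha^2E-\frac{4n-3}{8}R\frac{dE}{dR}+\frac{\kappa R^2}{\mathcal E}.$$

**The transfer matrix.** Near the two turning points, $E$ converges smoothly to $1-\varrho^j$. At the inner one $\varrho=R/R_{\min}$ and $j=-k$. At the outer one $\varrho=R/R_{\max}$ and $j=3$. Moreover $\kappa R_{\max}^2/\mathcal E\to0$.

Throughout the expansion, $1-E$ and $R\,dE/dR$ are $O\big((R_{\min}/R)^k+(R/R_{\max})^2\big)$. Integrating $E^{-1/2}-1$ with respect to $\log R$ gives $\tau=\log(R/R_{\min})+O(1)$, and

$$\tau_*=\log\Lambda+\text{const}+o(1),\qquad |q-\alpha^2|\le\text{const}\,\big(e^{-k\tau}+e^{-2(\tau_*-\tau)}\big).$$

Apply variation of constants about $y''+\alpha^2y=0$, whose propagator we call $U(\tau)$. Gronwall's inequality bounds the propagator of $y''+qy=0$ uniformly. Dominated convergence on each half of the interval shows that the transfer matrix from $0$ to $\tau_*$ is

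$$F=F_+U(\tau_*)F_-+o(1),$$

with constant matrices $F_\pm$ of determinant one. Thus each entry of $F$ is asymptotic to a nonzero sinusoid in $\alpha\log\Lambda$. Choose $\psi_0$ so that $F_{12}=-K_1\sin\psi+o(1)$ with $K_1>0$. Time reversal gives

$$D=2+4F_{12}F_{21}=-2+4F_{11}F_{22}.\tag{15}$$

**The gain $G$.** By uniqueness, $Z$ is odd about both turning points. Hence $Z=\mathcal E^{-1/2}R^{7/4}z$, where

$$z''+qz=R^{7/4}\sqrt E,\qquad z(0)=z(\tau_*)=0 .$$

Let $y_-$ and $y_+$ be the homogeneous solutions vanishing at $0$ and $\tau_*$, each with unit inward slope. The Green function is $-y_-(\tau_<)y_+(\tau_>)/F_{12}$, so

$$G=-\frac{18L}{T\mathcal E^{1/2}F_{12}}\iint y_-(\tau_<)\,y_+(\tau_>)\,R_1^{-5/4}R_2^{7/4}\,\frac{dR_1}{R_1}\frac{dR_2}{R_2}.$$

The two weights concentrate at opposite ends of the interval, and $y_\pm$ are uniformly bounded. The double integral is therefore

$$R_{\min}^{-5/4}R_{\max}^{7/4}\,\big[m_-(-\tfrac54)\,m_+(\tfrac74)+o(1)\big].$$

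Here $m_\pm(s)=\int y_\pm\varrho^{s-1}d\varrho$ are moments of the solutions of the limiting problems $E=1-\varrho^j$. They are taken over $\varrho>1$ for $m_-$ and over $0<\varrho<1$ for $m_+$.

**Both moments are positive.** For $sj>0$, the function $h=\varrho^s\sqrt{1-\varrho^j}$ vanishes at the turning point and decays away from it. Green's identity gives $\int y(h''+qh)\,d\tau=0$, which reads

$$(s^2+\alpha^2)\,m(s)=\Big[(s+\tfrac j2)(s+j)+\alpha^2-\frac{(4n-3)j}{8}\Big]m(s+j).$$

For $j=-k$ and $s<0$, every term in the bracket is positive. For $j=3$ and $s>0$, the bracket equals $(s+\frac32)(s+3)-\frac7{16}>0$. So $m(s)$ has the sign of $m(s+Nj)$ for every positive integer $N$. For large $N$ the weight concentrates next to the turning point, where $y>0$. Hence $m(s)>0$.

**Conclusion.** For some constant $K_2>0$,

$$\Gamma=\frac{2d_n}{T\mathcal E^{1/2}}\int_0^{\tau_*}R^{1/2}d\tau=\frac{R_{\max}^{1/2}}{T\mathcal E^{1/2}}\,[K_2+o(1)].$$

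Dividing by $G$ proves (14).

By (15), $D=D_\infty(\psi)+o(1)$, where $D_\infty$ is a trigonometric polynomial of period $\pi$ that takes both values $\pm2$. The set $|D_\infty|<2$ thus has positive measure. The shift $\psi\to\psi+\pi$ shows that $\sin\psi>0$ on exactly half of it.

On an island, $F_{12}$ cannot vanish, again by (15). For large $\Lambda$, we have $G>\Gamma$ throughout each island with $F_{12}<0$, and $G<0$ on the others. Theorem 1(b) completes the proof. ∎

*Weak Forcing:* Near the harmonic resonance the whole criterion can be evaluated. Use units in which $\omega$ and the geometric mean radius equal one. Suppose that, in $C^2$,

$$\log R=\epsilon\cos t+\epsilon^2(c_1\cos2t+c_2\sin2t)+O(\epsilon^3),\qquad \kappa=1+\epsilon^2\Big(\xi+\frac{2n^2-4n-7}{12}\Big).$$

This includes the sinusoidally driven model of [1]. Its radiation term damps the linearized radial motion even at $\nu=0$. The implicit function theorem therefore gives a small periodic solution that is smooth in $\nu$ and in the forcing amplitude. The detuning $\xi$ is set by the ambient radius. Define

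$$p_1=\frac{12n-2n^2-1}{8}+\frac{4n-1}{2}c_1,\qquad p_2=\frac{4n-1}{2}c_2,\qquad |p|=\sqrt{p_1^2+p_2^2},$$

$$s_+=\frac{9n(n+1)}{2(n+2)(2n+1)},\qquad s_-=\frac{9n}{2(2n+1)},$$

$$\xi_\pm=\pm\Big[\frac{s_\pm}{2}+\sqrt{\big(p_1\pm\tfrac12s_\pm\big)^2+p_2^2}\Big].\tag{16}$$

**Theorem 4.** *Fix $\xi$ different from $\pm|p|$ and $\xi_\pm$, and let $\epsilon>0$ be small enough. At $\nu=0$, the mode is unstable if and only if $|\xi|<|p|$. For all sufficiently small $\nu>0$, it is unstable if and only if $\xi_-<\xi<\xi_+$. The viscous tongue is always wider: $\xi_+-\xi_-\ge2|p|+s_+$.*

*Proof.* With $\ell=\log R$,

$$R^{1/2}HR^{1/2}=\partial_t^2+\kappa e^{-3\ell}-(n+\tfrac12)\ddot\ell-(n+\tfrac54)\dot\ell^2 .$$

Up to $O(\epsilon^3)$, the potential is

$$\kappa+\epsilon(n-\tfrac52)\cos t+\epsilon^2\Big[\frac{13-4n}{8}+\frac{4n+23}{8}\cos2t+(4n-1)(c_1\cos2t+c_2\sin2t)\Big].$$

Eliminate all harmonics except $\cos t$ and $\sin t$. The term of order $\epsilon$ contributes $-\frac5{12}(n-\frac52)^2\epsilon^2$ on $\cos t$ and $\frac1{12}(n-\frac52)^2\epsilon^2$ on $\sin t$. The reduced operator is $\epsilon^2M+O(\epsilon^3)$, where

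$$M=\begin{pmatrix}\xi+p_1&p_2\\p_2&\xi-p_1\end{pmatrix}.$$

By the oscillation theorem for Hill's equation [13], $D>2$ when the two small periodic eigenvalues have opposite signs, and $|D|<2$ when they have the same sign. This gives the inviscid tongue. Theorem 1(a) covers its interior.

Now let $|\xi|>|p|$. The full inverse operator is $\epsilon^{-2}[M^{-1}\Pi+o(1)]$, where $\Pi$ projects on the two retained harmonics. Also $\dot R=-\epsilon\sin t+O(\epsilon^2)$. Put

$$\chi=(M^{-1})_{22}=\frac{\xi+p_1}{\xi^2-|p|^2}.$$

As $\epsilon\to0$, (5) gives

$$G/\Gamma\to s_+\chi,\qquad \Delta(\lambda)\to\Delta_0(\lambda)=1+2J_\lambda+3(n+1)\chi Q_\lambda ,$$

where $J_\lambda$ and $Q_\lambda$ now refer to $R\equiv1$. By the continuity noted before (10), the convergence is uniform on $\operatorname{Re}\lambda\ge0$.

Define $N(r)=\int_r^\infty r_1^{2-n}W_\lambda\,dr_1$. Integrating the equation for $W_\lambda$ gives

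$$(r^{2n}N')'=\lambda r^{2n}N,\qquad N'(1)=-1,\qquad J_\lambda=N(1),\qquad Q_\lambda=3n\int_1^\infty r^{-4}N\,dr.\tag{17}$$

At $\lambda=0$ we have $N=r^{1-2n}/(2n-1)$, so

$$\Delta_0(0)=\frac{2n+1}{2n-1}(1+s_-\chi).$$

Thus Theorem 1(b) applies when $\chi>1/s_+$, and Theorem 1(c) applies when $\chi<-1/s_-$.

It remains to show that $\Delta_0$ has no zero in $\operatorname{Re}\lambda\ge0$ when $-1/s_-<\chi<1/s_+$. In this range, $\beta=9n\chi/2$ satisfies $-(2n+1)<\beta<2n+3$.

Multiplying the differential equation in (17) by $\bar N$ gives

$$\bar J_\lambda=\int_1^\infty r^{2n}\big(|N'|^2+\lambda|N|^2\big)dr,$$

so $J_\lambda\ne0$. Write $N/J_\lambda=r^{1-2n}+\eta$, where $\eta(1)=\eta(\infty)=0$. Put

$$I^2=\int_1^\infty r^{2n}|\eta'|^2dr,\qquad X=(2n+2)\int_1^\infty r^{-4}\frac{N}{J_\lambda}\,dr .$$

The preceding identity gives $\operatorname{Re}(1/J_\lambda)\ge2n-1+I^2$. Hence

$$\operatorname{Re}\frac{\Delta_0}{J_\lambda}\ge2n+1+I^2+\beta\operatorname{Re}X.\tag{18}$$

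The maximum principle for (17) gives $|N/J_\lambda|\le r^{1-2n}$, so $|X|\le1$. The right side of (18) is therefore positive when $\beta\le0$.

For $\beta>0$, integrate by parts and use $\int\eta'dr=0$:

$$X-1=\frac{2n+2}{3}\int_1^\infty\Big(r^{-3}-\frac{2n-1}{2n+2}\Big)\eta'\,dr .$$

The Cauchy–Schwarz inequality gives $|X-1|\le I/\sqrt{2n+5}$. Minimizing over $I$ bounds the right side of (18) below by

$$2n+1+\beta-\frac{\beta^2}{4(2n+5)}>0 .$$

Since $\Delta_0(\infty)=1$, the function $\Delta$ also has no zero for small $\epsilon$, and Theorem 1(d) applies.

Solving $\chi>1/s_+$ and $\chi<-1/s_-$ for $\xi$ gives (16). The bound on the width follows from the triangle inequality and $s_+<s_-$. ∎

As an example, take a sinusoidal radius, for which $c_1=-\frac14$, $c_2=0$ and $p_1=n(4-n)/4$. For $n=2$, viscosity widens the tongue from $-1<\xi<1$ to $-1<\xi<\frac{47}{20}$. For $n=4$, the inviscid tongue has no width at order $\epsilon^2$, while the viscous tongue is $-2<\xi<\frac53$. With the surface tension, density and frequency of [1], the $n=2$ resonance lies at a radius of about $32\,\mu$m.

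Equation (11) displays the mechanism. The pulsation stretches and compresses vorticity already present in the liquid, and this forces the shape at the driving period. The shape oscillation then deposits new mean vorticity through the term $\langle b\dot R/R\rangle$. Strong feedback of one sign makes a streaming flow grow, and strong feedback of the other sign amplifies the free shape oscillation. In a strong collapse, the source of vorticity is weighted toward $R_{\max}$ and its action on the wall toward $R_{\min}$. This produces the factor $\Lambda^{5/4}$.

These results concern linear Floquet growth, one mode at a time, and neglect gas inertia as [1] does. Theorem 1 does not decide every case with $|D|=2$, $G=\Gamma$, or an imaginary zero of $\Delta$. The viscosity tends to zero at fixed pulsation, and we have not quantified how small it must be. In particular, we do not claim a new numerical threshold for sonoluminescence in water.

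In summary, the exact small-viscosity phase diagram is determined by $D$, $G-\Gamma$ and $\Delta$, all of which come from ordinary differential equations. The boundary-layer approximation predicts stability on open parameter sets where the exact equations are unstable, at both weak and strong pulsation.

Several questions are left open. Up to what viscosity do the new instabilities persist? Does the streaming mode saturate in a steady circulation? How do afterbounces and a van der Waals core change (14)?
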